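\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Cinf}{\mathbb{C}_\infty}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\frem}{\mathfrak{m}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\SL}{\mathit{SL}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Hecke action on ordinary Drinfeld cuspforms]{An elementary proof of the triviality of the Hecke action on ordinary Drinfeld cuspforms of level $\Gamma_1(t^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hattori showed that the ordinary Drinfeld cuspforms of level $\Gamma_1(t^n)$ and weight $k\geq 2$ form a space of dimension $q^{n-1}$ on which every Hecke operator is the identity. We give a short proof of this theorem using Eisenstein series of weight one.
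\end{abstract}

\maketitle

\section{Introduction}

Fix a finite field $\bF_q$ of characteristic $p$, and write $A=\bF_q[t]$, $K=\bF_q(t)$ and $K_\infty=\bF_q((1/t))$. We denote by $\Cinf$ a completed algebraic closure of $K_\infty$ and by $\Omega=\Cinf\setminus K_\infty$ the Drinfeld upper half plane. For $n\geq 1$, let $\Gamma_1(t^n)$ be the group of matrices in $\SL_2(A)$ congruent to $\smat{1}{*}{0}{1}$ modulo $t^n$.

The space $S_k(\Gamma_1(t^n))$ of Drinfeld cuspforms of weight $k$ carries a Hecke operator $T_\frem$ for each monic irreducible $\frem\in A$, and $T_t$ is also written as $U_t$. Choose an extension of the $t$-adic valuation to the algebraic closure $\bar{K}$ of $K$ in $\Cinf$. The ordinary subspace $S_k^\ord(\Gamma_1(t^n))$ is the sum of the generalized eigenspaces of $U_t$ whose eigenvalues are $t$-adic units in $\bar{K}$. The purpose of this paper is to give an elementary proof of the following theorem of Hattori \cite[Theorem 1.1]{Ha3}.

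\begin{thm}[Theorem \ref{ThmMain}]\label{ThmIntro}
For all integers $k\geq 2$ and $n\geq 1$, the space $S_k^\ord(\Gamma_1(t^n))$ has dimension $q^{n-1}$ over $\Cinf$, and every Hecke operator $T_\frem$, including $U_t$, is the identity on it.
\end{thm}

The proof in \cite{Ha3} uses the Riemann--Roch theorem, a study of $U_t$ at every cusp, and a reduction to weight two by results of \cite{Ha2}. Its key step is the freeness of $S_2(\Gamma_1(t^n))$ over the group ring of
\[
\Theta_n=1+tA/t^nA\subseteq (A/t^nA)^\times,
\]
which is derived from Teitelbaum's description of cuspforms as harmonic cocycles \cite{Tei}. Recently Hattori \cite{Ha4} extended the freeness to all weights and more general levels by means of the Steinberg module. This reduces the determination of the dimension and the Hecke eigenvalues to the case $n=1$. That case was first treated in \cite[Lemma 2.4]{Ha1} and \cite[Proposition 4.3]{Ha2}, using the formula of Bandini--Valentino \cite{BV} for $U_t$ on harmonic cocycles.

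Our proof uses none of these results. It treats all weights at once, and quotes only the basic facts listed in \S\ref{SubsecFourier}. Let $a_1(f)$ be the first Fourier coefficient of $f$ at $\infty$ and let $\langle\theta\rangle$ be the diamond operator. As in \cite[\S3.3]{Ha3}, consider the map
\begin{equation}\label{EqnL}
L:S_k(\Gamma_1(t^n))\to\bigoplus_{\theta\in\Theta_n}\Cinf,\qquad f\mapsto \bigl(a_1(\langle\theta\rangle f)\bigr)_{\theta}.
\end{equation}
It satisfies $L\circ T_\frem=L$. Thus it suffices to show that $L$ is surjective and that $U_t$ has no unit eigenvalue on $\Ker(L)$.

We obtain both from the weight one series
\[
x(z)=\sum_{(r,s)\equiv(0,1)\bmod t}\frac{1}{rz+s},\qquad
y(z)=\sum_{r\equiv 1\bmod t}\ \sum_{s\in A}\frac{1}{rz+s}.
\]
Splitting $y$ according to $r\bmod t^n$ and multiplying the pieces by $x^{k-1}$ gives $q^{n-1}$ cuspforms which $L$ maps to a basis (Proposition \ref{PropSurj}). Next, since $\Theta_n$ is a $p$-group and $U_t$ lowers the level, any non-zero eigenvalue on $\Ker(L)$ already occurs for $n=1$ (Proposition \ref{PropDescent}). There $\Ker(L)$ is spanned by monomials in $x$ and $y$ which are divisible by $y^2$. The operator $U_t$ is $t^{-1}$ times a sum of substitutions, each of which produces one factor $t$ from each factor $y$. Hence $U_t$ is divisible by $t$ on this space (Proposition \ref{PropLevelt}).

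What is new here is this use of $x$ and $y$. The map $L$, its Hecke invariance and the passage to $\Theta_n$-fixed vectors are taken from \cite{Ha3}. The level lowering goes back to Atkin--Lehner \cite{AL} for elliptic modular forms, and it is combined with the fixed vector argument in \cite[Lemma 3.2 and Remark 5.5]{Ha4}. Generation of rings of modular forms of level $t$ by weight one Eisenstein series is known from \cite{Cor} and \cite[\S17]{BBP}, and the powers of $t$ in our matrix of $U_t$ are those appearing in the formula of \cite{BV}. We prove all of these in the form in which we need them.

In \S\ref{SecDCF} we fix notation and check the Hecke invariance of $L$. The computations with $x$ and $y$ occupy \S\ref{SecEis}. In \S\ref{SecTriv} we lower the level and deduce Theorem \ref{ThmIntro}.

\section{Drinfeld cuspforms of level $\Gamma_1(t^n)$}\label{SecDCF}

\subsection{Fourier expansions}\label{SubsecFourier}

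For a function $f$ on $\Omega$, an integer $k\geq 0$ and $\gamma=\smat{a}{b}{c}{d}\in\mathit{GL}_2(K)$, put
\[
(f|_k\gamma)(z)=\det(\gamma)^{k-1}(cz+d)^{-k}f\left(\frac{az+b}{cz+d}\right).
\]
Let $|z|_\im$ be the distance from $z\in\Omega$ to $K_\infty$, so that
\begin{equation}\label{EqnIm}
|rz+s|\geq |r|\,|z|_\im\qquad(r,s\in A).
\end{equation}
We write $z\to\infty$ for $|z|_\im\to\infty$, and $f(\infty)$ for the corresponding limit of $f$.

For a congruence subgroup $\Gamma$ of $\SL_2(A)$, the space $M_k(\Gamma)$ of modular forms consists of the rigid analytic functions $f$ on $\Omega$ which are $\Gamma$-invariant under $|_k$ and such that $f|_k\gamma$ is bounded as $z\to\infty$ for all $\gamma\in\SL_2(A)$. The subspace $S_k(\Gamma)$ is defined by requiring $(f|_k\gamma)(\infty)=0$ for all $\gamma\in\SL_2(A)$. Note that this last condition does not involve $\Gamma$.

We use the following standard facts; see \cite{Gek1}, \cite[\S\S2, 4, 5]{Gek2} and \cite[\S2]{GR}.

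\begin{itemize}
\item[(F1)] Let $H\subseteq\Cinf$ be an $\bF_q$-subspace which meets every bounded set in a finite set, such as any subspace of $Az+A$ with $z\in\Omega$. Then $e_H(X)=X\prod_{0\neq h\in H}(1-X/h)$ is an entire $\bF_q$-linear function with kernel $H$, and
\[
\frac{1}{e_H(X)}=\sum_{h\in H}\frac{1}{X+h}\qquad(X\notin H).
\]
\item[(F2)] For $0\neq r\in A$, we have $e_A(rX)=\phi_r(e_A(X))$ for an $\bF_q$-linear polynomial $\phi_r(X)=rX+\cdots\in\Cinf[X]$ of degree $q^{\deg(r)}$.
\item[(F3)] Put $u=1/e_A$ and $\Omega_R=\{z\in\Omega\mid |z|_\im\geq R\}$. For large $R\in|\Cinf^\times|$, the function $u$ identifies $\Omega_R/A$ with a punctured disc around $0$, whose radius tends to $0$ as $R$ grows.
\item[(F4)] The space $M_k(\Gamma)$ is finite-dimensional, and $M_0(\Gamma)=\Cinf$.
\end{itemize}

By (F3), an $A$-periodic rigid analytic function $f$ which is bounded as $z\to\infty$ has an expansion $f=\sum_{i\geq 0}a_i(f)u^i$ on some $\Omega_R$, and each $a_i$ commutes with sums converging uniformly on $\Omega_R$. We have omitted the Carlitz period from $u$, which only rescales the $a_i$. From (F2) we get
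\begin{equation}\label{EqnUr}
u(rz)=\frac{1}{\phi_r(1/u(z))}\in u(z)^2\,\Cinf[[u(z)]]\qquad(r\in A\setminus\bF_q).
\end{equation}

\subsection{Hecke operators}

From now on, let $k\geq 2$ and $n\geq 1$. For $\alpha\in(A/t^nA)^\times$, choose $\eta_\alpha\in\SL_2(A)$ congruent to $\smat{\alpha^{-1}}{*}{0}{\alpha}$ modulo $t^n$. It normalizes $\Gamma_1(t^n)$, and the diamond operators $\langle\alpha\rangle f=f|_k\eta_\alpha$ give an action of $(A/t^nA)^\times$ on $S_k(\Gamma_1(t^n))$.

For a monic irreducible $\frem\in A$, the Hecke operator is $T_\frem f=\sum_\xi f|_k\xi$, where $\xi$ runs over the matrices
\[
\xi_{\frem,\beta}=\begin{pmatrix}1&\beta\\0&\frem\end{pmatrix}\qquad(\beta\in A,\ \deg(\beta)<\deg(\frem)),
\]
together with $\eta_\frem\,\diag(\frem,1)$ if $\frem\neq t$. This is the normalization of \cite{Ha3}. Explicitly,
\begin{equation}\label{EqnHecke}
(T_\frem f)(z)=\frac{1}{\frem}\sum_{\beta}f\left(\frac{z+\beta}{\frem}\right)+\frem^{k-1}(\langle\frem\rangle f)(\frem z),
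\end{equation}
where the last term is omitted for $\frem=t$.

\begin{lem}\label{LemCommute}
The operators $T_\frem$ and $\langle\alpha\rangle$ commute.
\end{lem}
\begin{proof}
Let $\Delta$ be the set of $2\times 2$ matrices over $A$ of determinant $\frem$ which are congruent to $\smat{1}{*}{0}{*}$ modulo $t^n$. By row reduction, a matrix over $A$ of determinant $\frem$ is uniquely of the form $\gamma\xi_{\frem,\beta}$ or $\gamma\,\diag(\frem,1)$ with $\gamma\in\SL_2(A)$. Looking at first columns, we see that the former lies in $\Delta$ exactly when $\gamma\in\Gamma_1(t^n)$, and the latter exactly when $\frem\neq t$ and $\gamma\in\Gamma_1(t^n)\eta_\frem$. Thus the matrices $\xi$ defining $T_\frem$ represent $\Gamma_1(t^n)\backslash\Delta$. Conjugation by $\eta_\alpha$ preserves $\Gamma_1(t^n)$ and $\Delta$, so the $\eta_\alpha\xi\eta_\alpha^{-1}$ are also representatives. The lemma follows.
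\end{proof}

\begin{lem}\label{LemInv}
We have $a_1(T_\frem f)=a_1(f)$ for all $f\in S_k(\Gamma_1(t^n))$. Consequently, the map $L$ of \eqref{EqnL} satisfies $L\circ T_\frem=L$.
\end{lem}
\begin{proof}
This is the usual computation with Goss polynomials \cite[\S\S3, 7]{Gek2}. Put $u_\beta=u((z+\beta)/\frem)$. By (F2), the $q^{\deg(\frem)}$ distinct elements $1/u_\beta$ are the roots of $\phi_\frem(X)-1/u(z)$. The logarithmic derivative of this polynomial gives
\[
\sum_\beta\frac{u_\beta}{1-u_\beta X}=\frac{\frem u(z)}{1-u(z)\phi_\frem(X)}.
\]
Comparing coefficients of $X^{i-1}$, we find that $\sum_\beta u_\beta=\frem u(z)$ and that $\sum_\beta u_\beta^i\in u(z)^2\,\Cinf[u(z)]$ for $i\geq 2$. Hence the coefficient of $u$ in the first term of \eqref{EqnHecke} is $a_1(f)$. The last term does not contribute, by \eqref{EqnUr}. The assertion on $L$ now follows from Lemma \ref{LemCommute}.
\end{proof}

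\section{Eisenstein series of weight one}\label{SecEis}

\subsection{Construction of cuspforms}

For $\frn\in A\setminus\bF_q$ and a non-zero row vector $v=(v_1,v_2)\in(A/\frn A)^2$, put
\begin{equation}\label{EqnEis}
E_{\frn,v}(z)=\sum_{\substack{(r,s)\in A^2\\ (r,s)\equiv v\bmod\frn}}\frac{1}{rz+s}=\frac{1}{e_{\frn(Az+A)}(v_1z+v_2)}.
\end{equation}
The second equality is (F1), with any lifts of $v_1,v_2$ to $A$. The sum converges uniformly on affinoids of $\Omega$, so $E_{\frn,v}$ is rigid analytic, and it has no zero. Reindexing the sum gives
\begin{equation}\label{EqnEisSlash}
E_{\frn,v}|_1\gamma=E_{\frn,v\gamma}\qquad(\gamma\in\SL_2(A)).
\end{equation}
By \eqref{EqnIm}, only the terms with $r=0$ survive as $z\to\infty$. Therefore
\begin{equation}\label{EqnEisInf}
E_{\frn,v}(\infty)=
\begin{cases}
0&(v_1\neq 0),\\
1/e_{\frn A}(v_2)\neq 0&(v_1=0).
\end{cases}
\end{equation}

We abbreviate $E_{t,v}$ to $E_v$. For $\theta\in\Theta_n$, put
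\[
x=E_{(0,1)},\qquad y=\sum_{\beta\in\bF_q}E_{(1,\beta)},\qquad y_\theta=\sum_{s\in A/t^nA}E_{t^n,(\theta,s)}.
\]
Note that $y$ is the case $n=1$ of $y_\theta$. From \eqref{EqnEisSlash} and \eqref{EqnEisInf} we obtain $x,y\in M_1(\Gamma_1(t))$, $y_\theta\in M_1(\Gamma_1(t^n))$ and
\begin{equation}\label{EqnDia}
x|_1\eta_\alpha=x,\qquad y_\theta|_1\eta_\alpha=y_{\theta\alpha^{-1}}\qquad(\alpha\in\Theta_n).
\end{equation}

\begin{lem}\label{LemCusps}
Let $\gamma=\smat{a}{b}{c}{d}\in\SL_2(A)$ and $\theta\in\Theta_n$.
\begin{enumerate}
\item If $t\mid c$, then $(x|_1\gamma)(\infty)\neq 0$ and $(y_\theta|_1\gamma)(\infty)=(y|_1\gamma)(\infty)=0$.
\item If $t\nmid c$, then $(x|_1\gamma)(\infty)=0$ and $(y|_1\gamma)(\infty)\neq 0$.
\item We have $a_1(y_1)=a_1(y)=1$, and $a_1(y_\theta)=0$ for $\theta\neq 1$.
\end{enumerate}
\end{lem}
\begin{proof}
The first entries of $(0,1)\gamma$ and $(\theta,s)\gamma$ are $c$ and $\theta a+sc$. If $t\mid c$, then the latter is prime to $t$. If $t\nmid c$, then $a+\beta c\equiv 0\bmod t$ for exactly one $\beta\in\bF_q$. So (1) and (2) follow from \eqref{EqnEisSlash} and \eqref{EqnEisInf}.

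By (F1) we have $y_\theta(z)=\sum_{r\equiv\theta\bmod t^n}u(rz)$, and the sum converges uniformly on $\Omega_R$ by \eqref{EqnIm}. By \eqref{EqnUr}, only constant $r$ contribute to $a_1$. Since $r\equiv 1\bmod t$, the only possible constant is $r=1$, which gives (3).
\end{proof}

\begin{prop}\label{PropSurj}
The map $L$ is surjective.
\end{prop}
\begin{proof}
Since $k\geq 2$, Lemma \ref{LemCusps} (1) and (2) show that $x^{k-1}y_\theta$ lies in $S_k(\Gamma_1(t^n))$. By \eqref{EqnDia} and Lemma \ref{LemCusps} (3), its image under $L$ is the standard basis vector indexed by $\theta$, multiplied by $x(\infty)^{k-1}\neq 0$.
\end{proof}

\subsection{$U_t$-operator of level $\Gamma_1(t)$}

Put
\[
V_k=\{f\in S_k(\Gamma_1(t))\mid a_1(f)=0\}.
\]
This space is stable under $U_t$ by Lemma \ref{LemInv}.

\begin{lem}\label{LemBasis}
The forms $f_i=x^{k-i}y^i$ with $2\leq i\leq k-1$ are a basis of $V_k$.
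\end{lem}
\begin{proof}
Write $M_l=M_l(\Gamma_1(t))$. Let $l\geq 1$ and let $f\in M_l$ satisfy $f(\infty)=0$. We claim that $f/y\in M_{l-1}$. By (F1), the function $y(z)=1/e_{tAz+A}(z)$ has no zero, so $f/y$ is rigid analytic on $\Omega$. It remains to bound $(f/y)|_{l-1}\gamma$ as $z\to\infty$ for $\gamma=\smat{a}{b}{c}{d}\in\SL_2(A)$. If $t\nmid c$, this follows from Lemma \ref{LemCusps} (2). If $t\mid c$, then $\gamma\in\Gamma_1(t)\,\diag(\varepsilon,\varepsilon^{-1})$ for some $\varepsilon\in\bF_q^\times$, so we may assume $\gamma=1$. In that case it follows from $y=u+\cdots$.

Since $x(\infty)\neq 0$, the claim gives $M_l=\Cinf x^l\oplus yM_{l-1}$. As $M_0=\Cinf$, the forms $f_i=x^{k-i}y^i$ with $0\leq i\leq k$ are a basis of $M_k$. By Lemma \ref{LemCusps}, a combination $\sum_i c_if_i$ is a cuspform if and only if $c_0=c_k=0$, and then its coefficient of $u$ is $c_1x(\infty)^{k-1}$.
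\end{proof}

\begin{prop}\label{PropLevelt}
If $\lambda$ is an eigenvalue of $U_t$ on $V_k$, then $\lambda/t$ is integral over $A$. In particular, $\lambda$ is not a $t$-adic unit.
\end{prop}
\begin{proof}
For $\beta\in\bF_q$, substitution in the defining series gives
\begin{align*}
x\left(\frac{z+\beta}{t}\right)&=\sum_{r\in A}\ \sum_{s\equiv 1\bmod t}\frac{1}{rz+(r\beta+s)}=\sum_{\alpha\in\bF_q}E_{(\alpha,1+\alpha\beta)}(z),\\
y\left(\frac{z+\beta}{t}\right)&=\sum_{r\equiv 1\bmod t}\ \sum_{s\in A}\frac{t}{rz+(r\beta+ts)}=t\,E_{(1,\beta)}(z).
\end{align*}
By \eqref{EqnHecke}, it follows that $t^{1-i}U_tf_i$, like $f_i$ itself, is a homogeneous polynomial of degree $k$ in the $E_v$ with coefficients in $\bF_q$. For $2\leq i\leq k-1$, Lemma \ref{LemBasis} provides unique $c_{ji}\in\Cinf$ with
\begin{equation}\label{EqnMatrix}
t^{1-i}U_tf_i=\sum_{j=2}^{k-1}c_{ji}f_j.
\end{equation}

We claim that $c_{ji}\in\bF_q$. Put $w=x/E_{(1,0)}$. By \eqref{EqnEis} and the $\bF_q$-linearity in (F1), we have
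\[
x/E_{(\alpha,\beta)}=\alpha w+\beta\qquad\bigl((0,0)\neq(\alpha,\beta)\in\bF_q^2\bigr).
\]
Hence $w$ takes no value in $\bF_q$, and every $E_v$ lies in $h\,\bF_q[w]$, where $h=x/(w^q-w)$. Thus $t^{1-i}U_tf_i$ and the $f_j$ lie in $h^k\,\bF_q[w]$. The functions $h^kw^m$ with $m\geq 0$ are linearly independent over $\Cinf$, because $h$ has no zero and $w$ is unbounded by \eqref{EqnEisInf}. Comparing their coefficients turns \eqref{EqnMatrix} into a system of linear equations over $\bF_q$ for the $c_{ji}$. Its solution over $\Cinf$ is unique, so it lies in $\bF_q$, as claimed.

The matrix of $t^{-1}U_t$ on $V_k$ is therefore $(t^{i-2}c_{ji})_{2\leq j,i\leq k-1}$, which has entries in $A$. Its eigenvalues are integral over $A$.
\end{proof}

\section{Level lowering and triviality}\label{SecTriv}

\subsection{Reduction to level $\Gamma_1(t)$}

For $m\geq 1$, let $G_m$ be the group of matrices in $\Gamma_1(t)$ whose lower left entry is divisible by $t^m$. Then
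\[
G_1=\Gamma_1(t),\qquad G_n=\bigcup_{\theta\in\Theta_n}\Gamma_1(t^n)\eta_\theta.
\]

\begin{lem}\label{LemLower}
Let $m\geq 1$. If $f\in S_k(\Gamma_1(t^n))$ is invariant under $G_{m+1}$, then $U_tf$ is invariant under $G_m$.
\end{lem}
\begin{proof}
Let $\gamma=\smat{a}{b}{c}{d}\in G_m$. For $\beta\in\bF_q$, let $\beta'\in\bF_q$ be the residue of $\beta+b$ modulo $t$. Since $a\equiv d\equiv 1\bmod t$ and $t^m\mid c$, the matrix
\[
\xi_{t,\beta}\,\gamma\,\xi_{t,\beta'}^{-1}=
\begin{pmatrix}
a+\beta c& t^{-1}\bigl(b+\beta d-\beta'(a+\beta c)\bigr)\\
tc& d-\beta'c
\end{pmatrix}
\]
lies in $G_{m+1}$. Thus $f|_k\xi_{t,\beta}\gamma=f|_k\xi_{t,\beta'}$. As $\beta\mapsto\beta'$ permutes $\bF_q$, summing over $\beta$ gives $(U_tf)|_k\gamma=U_tf$.
\end{proof}

The space $\Ker(L)$ is stable under $\Theta_n$ by definition, and under $U_t$ by Lemma \ref{LemInv}.

\begin{prop}\label{PropDescent}
Every non-zero eigenvalue $\lambda$ of $U_t$ on $\Ker(L)$ is an eigenvalue of $U_t$ on $V_k$.
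\end{prop}
\begin{proof}
By Lemma \ref{LemCommute}, the abelian $p$-group $\Theta_n$ acts on the $\lambda$-eigenspace of $U_t$ in $\Ker(L)$. Let $f\neq 0$ be a common eigenvector for this action. Since $\Cinf$ has characteristic $p$, its only root of unity of $p$-power order is $1$. So $f$ is fixed by $\Theta_n$, that is, invariant under $G_n$. Applying Lemma \ref{LemLower} for $m=n-1,\ldots,1$ to $f=\lambda^{-1}U_tf$, we find that $f$ is invariant under $G_1=\Gamma_1(t)$. Finally, $L(f)=0$ gives $a_1(f)=0$, so $f\in V_k$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{thm}\label{ThmMain}
For all $k\geq 2$ and $n\geq 1$, the map $L$ restricts to an isomorphism
\[
S_k^\ord(\Gamma_1(t^n))\to\bigoplus_{\theta\in\Theta_n}\Cinf.
\]
In particular, $S_k^\ord(\Gamma_1(t^n))$ has dimension $q^{n-1}$, and every $T_\frem$ is the identity on it.
\end{thm}
\begin{proof}
Write $S^\ord=S_k^\ord(\Gamma_1(t^n))$. By Propositions \ref{PropLevelt} and \ref{PropDescent}, no eigenvalue of $U_t$ on $\Ker(L)$ is a $t$-adic unit. Hence the $U_t$-stable space $S^\ord\cap\Ker(L)$ is zero.

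Since $L\circ U_t=L$, the map $L$ kills every generalized eigenspace of $U_t$ with eigenvalue different from $1$. The generalized eigenspace for $1$ is contained in $S^\ord$. Thus $L(S^\ord)$ is the whole image of $L$, and Proposition \ref{PropSurj} gives the isomorphism. Its target has dimension $\sharp\Theta_n=q^{n-1}$.

The Hecke operators commute with each other, so they preserve $S^\ord$. For $f\in S^\ord$, Lemma \ref{LemInv} then gives $T_\frem f-f\in S^\ord\cap\Ker(L)=0$.
\end{proof}

We also recover \cite[Corollary 4.10]{Ha3}.

\begin{cor}
On the double cuspforms of level $\Gamma_1(t^n)$ and weight two, $U_t$ is nilpotent.
\end{cor}
\begin{proof}
These forms vanish twice at every cusp, so they lie in $\Ker(L)$. Since $V_2=0$ by Lemma \ref{LemBasis}, Proposition \ref{PropDescent} shows that $U_t$ has no non-zero eigenvalue on $\Ker(L)$.
\end{proof}

\end{document}
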